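\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{\textsc{Fourteen Common Projective Torsion Points}\\
\textsc{from a Regular Tetrahedron}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\small
\textbf{Abstract.} Bogomolov and Fu proved by a machine calculation that two elliptic double covers of the projective line with different branch loci can share $14$ projective torsion points. We give a proof without calculation: the branch loci are a regular tetrahedron and its antipode, and the $14$ points are the ends of their seven axes of rotation.

\textbf{Keywords.} Elliptic curve $\cdot$ Torsion point $\cdot$ Unlikely intersection $\cdot$ Tetrahedral group

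\textbf{Mathematics Subject Classification.} 14H52
\end{quote}

\section{Introduction}

We consider triples $(E,O,\pi)$, where $(E,O)$ is an elliptic curve over a field $K$ of characteristic $0$, and $\pi:E\to\mathbb{P}^{1}$ has degree $2$ and satisfies $\pi(-P)=\pi(P)$. Points are taken over $\bar{K}$. We write $E[n]$ for the kernel of multiplication by $n$ and $E[\infty]$ for the torsion subgroup. The elements of $\pi(E[\infty])$ are called projective torsion points.

\medskip

The subject begins with a result of Bogomolov and Tschinkel \cite{BT}, which we quote only as background.

\begin{thm}
Two triples with $\pi_{1}(E_{1}[2])\neq\pi_{2}(E_{2}[2])$ have only finitely many projective torsion points in common.
\end{thm}

It was conjectured in \cite{BF1,BFT} that the number of common points is bounded by an absolute constant. After a special case was settled in \cite{DKY}, this was proved by Poineau \cite{Poi}; it also follows from the uniform Mordell--Lang theorem \cite{GGK}.

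The main result of Bogomolov and Fu \cite[Theorem 18]{BF1} is that the constant must be at least $14$. Their proof applies long division and a resultant to the third and fifth division polynomials of a family of curves. A larger calculation of the same kind gives $22$ \cite{BF2}. Fu and Stoll \cite{FS} related the problem to torsion packets on curves of genus $2$. They obtained infinitely many examples with at least $22$ points from a theorem of Poonen \cite{Poo}, and an example with $34$ points from a computer search.

Our purpose is to prove the theorem of \cite{BF1} as simply as possible; we do not improve on the later records. The proof uses no division polynomials, no parameters, and no curves of higher genus. In section \ref{section 2}, proposition \ref{fixed} shows that the fixed points of a symmetry of the branch locus are projective torsion points. In section \ref{section 3}, theorem \ref{main} applies this to a tetrahedron, and the proof is then complete. Theorem \ref{exact} is a supplement: the example can be defined over $\mathbb{Q}$, and it has exactly $14$ common points. The closest earlier ideas are described in remarks \ref{credit 1} and \ref{credit 2}.

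\section{\label{section 2}Symmetries of the Branch Locus}

Take $K=\mathbb{C}$, and let $B\subseteq\mathbb{P}^{1}$ be a set of four points. Let $E$ be the smooth projective model of
\[
y^{2}=f(x)=\prod_{b\in B\setminus\{\infty\}}(x-b),
\]
let $\pi=x$, and choose any $O\in\pi^{-1}(B)$. We say that $(E,O,\pi)$ is branched over $B$. A fractional linear change of $x$ sending $\pi(O)$ to $\infty$ puts $E$ in Weierstrass form. Hence the fibers of $\pi$ are the sets $\{P,-P\}$, and $\pi^{-1}(B)=E[2]$.

We use one standard fact: a morphism of elliptic curves that preserves the origin is a group homomorphism \cite[Theorem III.4.8]{Sil}.

\begin{prop}
\label{fixed}Let $(E,O,\pi)$ be branched over $B$, and let $g\neq\mathrm{id}$ be a fractional linear transformation with $g(B)=B$. Then every fixed point of $g$ lies in $\pi(E[\infty])$.
\end{prop}

\begin{proof}
Both $f$ and $f\circ g$ have odd order exactly at the points of $B$, so $f\circ g=h^{2}f$ for some $h\in\mathbb{C}(x)$. Thus $g$ lifts to the morphism
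\[
\hat{g}:E\to E,\quad(x,y)\mapsto(g(x),h(x)y).
\]
The point $T=\hat{g}(O)$ lies over $B$, so $2T=O$. Since $P\mapsto\hat{g}(P)-T$ is a homomorphism, it follows that
\[
\hat{g}(nP)=n\hat{g}(P)\quad\text{for all }P\in E\text{ and all odd }n.
\]
Suppose that $g$ fixes $\pi(P)$, that is, $\hat{g}(P)=\pm P$. Then $\hat{g}(nP)=\pm nP$, so $g$ fixes $\pi(nP)$ for every odd $n$. But $g$ has at most two fixed points. Hence $P$ has only finitely many odd multiples, and is a torsion point.
\end{proof}

\begin{rem}
\label{credit 1}For a general $B$, the only choices of $g$ are the three involutions induced by translations by points of order $2$. Their six fixed points are the images of the points of order $4$, as observed in the proof of \cite[Proposition 16]{BF1}. The last step above is the familiar principle in dynamics that a map commuting with $g$ sends fixed points of $g$ to fixed points of $g$. Fixed points of an automorphism of order $3$ also supply torsion points on Poonen's curves of genus $2$; see \cite{Poo} and \cite[Sections 4 and 5]{FS}.
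\end{rem}

\section{\label{section 3}Common Projective Torsion Points}

It remains to choose two different branch loci with many symmetries in common.

\begin{thm}[{\cite[Theorem 18]{BF1}}]
\label{main}There are triples $(E_{1},O_{1},\pi_{1})$ and $(E_{2},O_{2},\pi_{2})$ over $\mathbb{C}$ with $\pi_{1}(E_{1}[2])\neq\pi_{2}(E_{2}[2])$ and
\[
\#\bigl(\pi_{1}(E_{1}[\infty])\cap\pi_{2}(E_{2}[\infty])\bigr)\geq14.
\]
In particular, the supremum of this number over all $K$ and all pairs of triples with $\pi_{1}(E_{1}[2])\neq\pi_{2}(E_{2}[2])$ is at least $14$.
\end{thm}

\begin{proof}
Identify $\mathbb{P}^{1}(\mathbb{C})$ with the unit sphere by stereographic projection, so that rotations are fractional linear transformations. Let $B_{1}$ be the vertex set of an inscribed regular tetrahedron, let $B_{2}$ be the antipodal set, and let $(E_{i},O_{i},\pi_{i})$ be branched over $B_{i}$. No two vertices of the tetrahedron are antipodal, so $\pi_{1}(E_{1}[2])=B_{1}$ and $\pi_{2}(E_{2}[2])=B_{2}$ are disjoint.

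The tetrahedron has seven axes of rotational symmetry: four pass through a vertex, and three join the midpoints of opposite edges. Rotations commute with the antipodal map, so every rotation preserving $B_{1}$ also preserves $B_{2}$. The seven axes meet the sphere in $14$ distinct points, and each of these is fixed by a nontrivial rotation preserving both $B_{1}$ and $B_{2}$. By proposition \ref{fixed}, all $14$ lie in $\pi_{1}(E_{1}[\infty])\cap\pi_{2}(E_{2}[\infty])$.
\end{proof}

To obtain equations, place one vertex of $B_{1}$ at $z=\infty$, where $z$ is the stereographic coordinate. The other three then lie on $|z|=1/\sqrt{2}$. In the coordinate $x=\sqrt{2}z$ the antipodal map is $x\mapsto-2/\bar{x}$, and after a rotation we have
\[
B_{1}=\{\infty\}\cup\{x:x^{3}=-1\},\qquad B_{2}=\{0\}\cup\{x:x^{3}=8\}.
\]
These are the branch loci in the next statement. Since it is an example over $\mathbb{Q}$, it serves for every $K$.

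\begin{thm}
\label{exact}Let $E:y^{2}=x^{3}+1$ have its usual origin, and let $\pi_{1}=x$ and $\pi_{2}=-2/x$. Then
\[
\pi_{1}(E[\infty])\cap\pi_{2}(E[\infty])=\pi_{1}(E[4])\cup\pi_{2}(E[2]),
\]
and this set has exactly $14$ elements.
\end{thm}

\begin{proof}
Put $S=x(E[\infty])\subseteq\mathbb{P}^{1}(\bar{\mathbb{Q}})$. The duplication formula is $x(2P)=\varphi(x(P))$, where
\[
\varphi(x)=\frac{x(x^{3}-8)}{4(x^{3}+1)},\qquad\text{and hence}\qquad\varphi(-2/x)=1/\varphi(x).
\]
A point $a$ belongs to the intersection if and only if $a,-2/a\in S$. Since $\varphi^{-1}(S)=S$, this is equivalent to $\varphi(a),1/\varphi(a)\in S$. We claim that
\[
\{b:b\in S\text{ and }1/b\in S\}=B_{1}\cup\{0\}.
\]
The right-hand side is stable under inversion. It lies in $S$, because $B_{1}=x(E[2])$ and $(0,1)$ has order $3$.

Conversely, suppose that $b,1/b\in S$ and $b\notin B_{1}\cup\{0\}$. Let $v$ be an extension of the $2$-adic valuation to $\bar{\mathbb{Q}}$, with $v(2)=1$. Replacing $b$ by $1/b$ if necessary, we may assume $v(b)\leq0$. For any $c\in\bar{\mathbb{Q}}$ with $v(c)\leq0$ and $c^{3}\neq-1$, we have $v(c^{3}-8)=3v(c)\leq v(c^{3}+1)$, so
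\[
\varphi(c)\neq\infty\qquad\text{and}\qquad v(\varphi(c))\leq v(c)-2.
\]
In particular, $\varphi(c)$ satisfies the same two conditions as $c$. The valuations of $b,\varphi(b),\varphi(\varphi(b)),\ldots$ therefore decrease strictly. This is impossible, since a torsion point has only finitely many multiples. The claim follows.

The intersection is thus the disjoint union of $\varphi^{-1}(B_{1})=\pi_{1}(E[4])$, which has $4+12/2=10$ elements, and $\varphi^{-1}(0)=B_{2}=\pi_{2}(E[2])$, which has $4$.
\end{proof}

\begin{rem}
\label{credit 2}The $2$-adic method in theorem \ref{exact} is due to Stoll \cite{Sto} and, in its dynamical form, to Mavraki \cite{Mav}, who studied the curves $y^{2}=x^{3}+\lambda$. We have not found the proof of theorem \ref{main} in the literature, but in hindsight the pair itself can be recovered from the correspondence of Fu and Stoll \cite[Sections 2--4]{FS}. The curve $y^{2}=x^{6}+1$ in their table has elliptic quotients branched over $B_{1}$ and $\{1/b:b\in B_{1}\}$. These share the five points $B_{1}\cup\{0\}$, and two applications of their construction by $2$-isogenies give $4\cdot5-6=14$ points. Proposition \ref{fixed} produces all $14$ points at once, without the auxiliary curves or the isogenies.
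\end{rem}

\end{document}
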